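\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DC}{D\&C}
\newcommand{\ms}{m^{*}}

\title{\bf How Far Can They Come?\\ Divide-and-Conquer with Many Victims}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An attacker with private aims picks off $n$ victims in an order she chooses. After every attack the survivors can form a coalition of any size, and coordination never fails. We determine how far she can get. One family of linear inequalities characterizes the equilibrium distributions of the number of unresisted conquests. When victims are symmetric and united resistance deters, an explicit formula gives the largest expected number of conquests, up to an additive constant, and a simple red line attains it. Doubt about the attacker's ambition, which drives division with two victims, is unnecessary with many: an attacker known to want everyone subdues almost as many victims as any attacker can. What she needs is doubt about who is next. Total conquest does require doubt about ambition, and its largest possible probability falls as a power of $n$ whose exponent we identify.
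\end{abstract}

\section{Introduction}

Piecemeal conquest seldom involves only two victims. Germany took Austria, the Sudetenland, the rest of the Czech lands, and Memel before its attack on Poland met a coalition. Niem\"oller's confession names one group after another. Such episodes raise a quantitative question. How many can be taken before the rest unite, and what determines where the line is drawn?

\citet{CHL2026}, henceforth CHL, explain the first step. In their model two victims can coordinate perfectly, yet the second stays out when the attack on the first leaves enough doubt about the attacker's ambition. It is not evident that this explanation survives a long campaign. Each attack supplies new evidence. A larger population offers larger coalitions, whose members need less convincing. The attacker, for her part, can choose her route and what to say about it, and each bystander's danger depends on what later coalitions will do. CHL examine one of these forces with three victims attacked in a fixed order, and leave the general problem open.

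This paper studies that problem with any number of victims, coalitions of every size, a free order of attack, and cheap talk. The victims' side is summarized by belief thresholds. A bystander prefers fighting in a coalition of size $m$ to waiting if her probability of being conquered exceeds $\kappa_m$. Write $\kappa$ for the limit of these thresholds in large coalitions.

Our first result characterizes the campaigns that can occur. Under every prior and in every equilibrium, the distribution of the number of surrenders satisfies a family of \emph{staircase inequalities}, and every distribution satisfying them arises for some prior. The same inequalities determine exactly when the attacker can take all the victims she wants, for a class of priors that includes both symmetric victims and CHL's publicly ranked ones. In the equilibria we construct, her statements rank the survivors by danger and say nothing about how far she will go.

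Our second result asks how much she can take when she cannot take everything she wants, assuming that united resistance deters and that she attacks only victims she values. The inequalities yield an explicit upper bound for every prior. With symmetric victims the bound is attained, up to a constant that does not grow with $n$, by a \emph{red line}: the victims tolerate a set number of conquests and then unite. Without symmetry, a mild support condition still lets her take about a share $\kappa$ of her targets. Our third result gives the exact limiting value for large populations whose members differ in exposure to a common ambition.

These results change the lesson of the two-victim model. Doubt about ambition is not enough for conquest on a large scale. If the attacker's ranking of victims is public, she can take all her targets only when their expected number is bounded independently of $n$. Nor is such doubt needed. Even under complete information she can subdue about $\kappa n$ victims, and no prior allows appreciably more. The force that scales with the population is uncertainty about who is next, combined with confidence that someone will eventually stop her. Doubt about ambition matters for the extreme outcome in which everyone falls. The largest possible probability of that outcome is $n^{1-1/\kappa+o(1)}$.

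Several ideas have precedents. The payoffs, the belief threshold, and the observation that later protection weakens early resistance come from CHL; here that protection is derived from equilibrium play. Ranking agents to defeat their coordination is central to \citet{Segal2003} and \citet{Winter2004}, and \citet{HLR2021} show the value of keeping ranks uncertain. \citet{ABF2019} study predictability in legislative bargaining. In \citet{AES2008}, elimination halts at a coalition that is stable because its subcoalitions are not, and our red lines are enforced by the same logic. The credibility of rankings in cheap talk is due to \citet{CH2007}. Constraints on the expected remaining length of a process appear in single-receiver information design \citep{ES2020,KS2022}. What is new here is the joint treatment of many receivers, coalitions of all sizes, and beliefs that must evolve consistently as the population shrinks.

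Section~\ref{sec:model} sets out the model. Section~\ref{sec:baseline} characterizes equilibrium campaigns, and Section~\ref{sec:limited} finds the largest ones. Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Players, payoffs, and timeline}

An attacker $A$ faces victims $1,\dots,n$, with $n\ge2$. She privately knows her benefits $b\in[0,1]^n$, drawn from a common prior. Each attack costs $c\in(0,1)$, and $\Pr(b_i=c)=0$. Her \emph{targets} are the victims in $T:=\{i:b_i>c\}$. Her \emph{scope} is $N:=|T|$, and we write $s_k:=\Pr(N\ge k)$.

A surrender by victim $i$ gives $A$ the payoff $b_i-c$ and costs $i$ the loss $\ell>0$. If a coalition $C$ of size $m$ fights, $A$ wins with probability $p_m$, where $1>p_1\ge\dots\ge p_n\ge0$. She then obtains $p_m\sum_{i\in C}b_i-mc$ in expectation, and each member loses $p_m\ell+d$, where $d>0$ is the cost of fighting. Victims who neither surrender nor fight lose nothing. Payoffs add across rounds without discounting.

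\begin{assumption}[Resistance needs a quorum]\label{ass:quorum}
There is $\ms\in\{2,\dots,n\}$ such that $p_{\ms}\ell+d<\ell<p_{\ms-1}\ell+d$.
\end{assumption}

We maintain this assumption throughout. Define the \emph{belief thresholds} and their partial sums by
\[
\kappa_m:=\min\{1,\;p_m+d/\ell\},\qquad K_r:=\kappa_1+\dots+\kappa_r .
\]
The thresholds are nonincreasing and equal one exactly when $m<\ms$. Each round has three stages.

\begin{enumerate}[label=\textit{Stage \arabic*.},leftmargin=*]
\item $A$ stops, waits, or attacks a remaining victim. Stopping ends the game. Waiting repeats this stage, at most $n$ times in a row. An attack is accompanied by a costless public statement from a finite set with at least $n!$ elements.
\item The attacked victim either surrenders or appeals to a coalition of remaining victims that includes herself. The other remaining victims are \emph{bystanders}. Those invited answer one at a time.
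\item If all accept, the coalition fights and the game ends. Otherwise the attacked victim surrenders, and the next round begins if any victims remain.
\end{enumerate}

All moves are public. Before each move by $A$, and before the attacked victim's decision, everyone observes an independent uniform signal that has no effect on payoffs. The appeal is the sequential proposal procedure familiar from coalition formation \citep{Bloch1996}. It differs from CHL's timing in that the attacked victim learns the answers before she is committed to fight.

\subsection{Beliefs and equilibrium}

\begin{definition}[Equilibrium]\label{def:eq}
An \emph{equilibrium} is a perfect Bayesian equilibrium with three properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The victims share a belief about $b$, which their own moves do not change.
\item Each victim's choice is a deterministic function of the public history.
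\item Beliefs and play after a surrender do not depend on whether an appeal was made or on how it was answered.
\end{enumerate}
\end{definition}

Property (a) is CHL's regularity. Property (b) lets victims randomize only through the public signals; the attacker may mix freely. Property (c) prevents a bystander from being rewarded for declining an appeal, which would be a different source of division.

Let $X$ be the number of victims who surrender, and let $x_k:=\Pr(X\ge k)$. In a \emph{divide-and-conquer (\DC) equilibrium}, almost surely there is no fight and the victims who surrender are exactly the targets.

\subsection{When help arrives}

After an attack, let $\lambda_i\ell$ be bystander $i$'s expected loss if the attacked victim surrenders. A coalition of size $m\ge\ms$ containing the attacked victim \emph{blocks} if each of its $m-1$ bystanders has $\lambda_i>\kappa_m$.

\begin{lemma}[No coordination failure]\label{lem:block}
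If some coalition blocks, the attacked victim does not surrender. If none blocks, there are sequentially rational answers against which surrender is optimal.
\end{lemma}

Call the probability that a bystander will later surrender her \emph{risk}. Her risk is at most $\lambda_i$, with equality if no fight is expected. Hence, whenever a victim surrenders,
\begin{equation}\label{eq:cap}
\text{the $t$-th largest risk among the bystanders is at most $\kappa_{t+1}$, for every $t$.}
\end{equation}
With two victims and $b_1\ge b_2$, this is CHL's condition $\Pr(b_2>c\mid b_1>c)\le\kappa_2$. Condition \eqref{eq:cap} is the only property of the appeal procedure that our upper bounds use.

\section{Baseline Analysis}\label{sec:baseline}

\subsection{Characterization of equilibria}

For $1\le k\le r\le n$, a \emph{staircase from $k$ to $r$} is a nonincreasing function $\tau:\{k+1,\dots,r\}\to\{1,\dots,k\}$. For a nonincreasing sequence $y\ge0$, define
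\[
R_k^r(y):=\min_{\tau}\ \sum_{j=k+1}^{r}\kappa_{j-\tau(j)+1}\,y_{\tau(j)},
\]
where the minimum is over these staircases and $R_r^r(y)=0$.

\begin{definition}[Sustainability]
The sequence $y$ is \emph{$r$-sustainable} if
\begin{equation}\label{eq:stair}
\sum_{j=k+1}^{r}y_j\le R_k^r(y)\qquad\text{for every }k=1,\dots,r-1 .
\end{equation}
\end{definition}

\begin{definition}[Tiered priors]
A prior is \emph{tiered}, with cutoffs $0=n_0<n_1<\dots<n_L=n$, if it is invariant under permutations within each tier $\{n_{l-1}+1,\dots,n_l\}$, and $b_i\ge b_j$ almost surely whenever $i$ is in an earlier tier than $j$. It is \emph{exchangeable} if $L=1$ and \emph{ordered} if $L=n$.
\end{definition}

Ordered priors are the $n$-victim version of CHL's environment. A tiered prior places no restriction on the distribution of scope.

\begin{theorem}[Equilibrium campaigns]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
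\item Fix any prior, any equilibrium, and any set $B$ of $r$ victims. If $X_B$ counts the surrenders in $B$, then the sequence $\Pr(X_B\ge k)$ is $r$-sustainable.
\item Under a tiered prior, a \DC\ equilibrium exists if and only if $s$ is $r$-sustainable for every $r\in\{n_1,\dots,n_L\}$.
\item A distribution on $\{0,\dots,n\}$ is the distribution of $X$ in some equilibrium, for some prior, if and only if its survival sequence $x$ is $n$-sustainable.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:base}. To see where the inequalities come from, line up the bystanders at the $k$-th surrender in positions $k+1,\dots,n$, from most to least endangered. The bystander in position $j$ would complete a coalition of size $j-k+1$. In ex ante terms, that position can therefore carry risk of at most $\kappa_{j-k+1}x_k$. The total risk to be carried is the expected number of further surrenders, $\sum_{j>k}x_j$. This gives the inequality for the constant staircase $\tau\equiv k$.

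The other staircases reflect the consistency of beliefs over time. Whatever risk the safest bystanders carry at one date, the same number of safest bystanders must have carried at least as much, in expectation, at earlier dates. Positions near the end of the line can thus be charged at earlier dates, when they would have completed larger coalitions. These inequalities have bite. With $n=\ms=3$, the constant staircases require only $x_2+x_3\le(1+\kappa_3)x_1$, whereas $\tau(3)=1$ adds $x_3\le\kappa_3x_1$.

Two bounds follow directly from the definition:
\begin{equation}\label{eq:sandwich}
(r-k)\,\kappa_r\,y_k\ \le\ R_k^r(y)\ \le\ (K_{r-k+1}-1)\,y_k .
\end{equation}
They coincide when $\kappa_2=\dots=\kappa_n=\kappa$. In that case \DC\ is sustainable under an exchangeable prior exactly when
\[
\E[N-k\mid N\ge k]\le\kappa\,(n-k)\qquad\text{whenever }k\ge1\text{ and }s_k>0 .
\]
The attacker must never be expected to want more than a share $\kappa$ of those who remain.

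\subsection{Interpretation: rhetoric about who is next}

The harder half of the theorem is that the inequalities are sufficient. In the construction, the attacker takes her targets in decreasing order of benefit. With each attack she announces a provisional ranking of the survivors. The rankings are noisy, and they are revised so that every position stays within its threshold at every date. They are independent of her scope.

For example, let $n=3$, $\kappa_2=.8$, and $\kappa_3=.3$, and suppose $A$ wants exactly two victims, drawn uniformly. If she attacks in random order and stays silent, both bystanders face risk $.5$ after the first attack, and the coalition of three blocks. Suppose instead that she names the next victim, correctly with probability $.75$. The risks become $.75$ and $.25$. One bystander is too safe to join the triple, and the other is not endangered enough to join a pair. The statement needs no commitment or verification, because in a \DC\ equilibrium every type already obtains her highest feasible payoff.

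\subsection{Comparative static I: predictability}

\begin{corollary}[A public ranking]\label{cor:ordered}
Under an ordered prior, a \DC\ equilibrium exists if and only if $s_j\le\kappa_{j-k+1}s_k$ for all $k<j$. In that case
\[
\E N\le\frac{\ms-1}{1-\kappa_{\ms}},\qquad
\Pr(N=n)\le\kappa_{\ms}^{\lfloor (n-1)/(\ms-1)\rfloor}.
\]
\end{corollary}

When the ranking is public, the constraints must hold position by position, and no choice of route or rhetoric relaxes them. When it is private, danger can be shifted along the line.

Independent draws from a continuous distribution $F$ make the contrast plain. If the draws are publicly ranked, as in CHL's benchmark, then $\E N=n(1-F(c))$, so \DC\ fails for large $n$ whenever $F(c)<1$. If they are not, the prior is exchangeable. Inspecting victims until the $k$-th target appears shows that $\E[N-k\mid N\ge k]\le(1-F(c))(n-k)$. By \eqref{eq:sandwich}, \DC\ then exists whenever $1-F(c)\le\kappa_n$, however large $n$ is.

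\subsection{Comparative static II: the number of victims}

Whenever we let $n$ grow, we hold $\ell$, $d$, and an infinite sequence $(p_m)$ fixed, and write $\kappa:=\lim_m\kappa_m\in(0,1)$.

\begin{corollary}[Total conquest]\label{cor:total}
Under every prior and in every equilibrium,
\[
\E X\le K_n,\qquad \Pr(X=n)\le\prod_{r=2}^{n}\frac{K_r-1}{K_{r-1}} .
\]
If $\kappa_{m+1}/\kappa_m$ is nondecreasing in $m$, a single \DC\ equilibrium under an exchangeable prior attains both bounds. For any thresholds, the maximum of $\Pr(X=n)$ over priors and equilibria is $n^{1-1/\kappa+o(1)}$.
\end{corollary}

Suppose every coalition of two or more has threshold $.6$, the value in CHL's numerical example, and let $n=100$. With a public ranking, a \DC\ equilibrium yields at most $2.5$ conquests on average, and everyone falls with probability below $10^{-21}$. With a private ranking, the sharp bounds are $60.4$ conquests and a probability of about $.04$. If a very large coalition wins almost surely, then $\kappa=d/\ell$, and the probability of total conquest decays with exponent $(\ell-d)/d$.

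\section{Richer Forms of Divide-and-Conquer}\label{sec:limited}

With two victims, the alternative to \DC\ is resistance to the first attack. With many, there are intermediate outcomes in which the attacker takes some of her targets and is then stopped. This section finds how large such campaigns can be. We study the case in which a failure to unite is hardest to explain.

\begin{assumption}[A quorum deters]\label{ass:deter}
$p_{\ms}\le c$.
\end{assumption}

No type then gains from fighting a coalition of size $\ms$ or more. We also restrict attention to equilibria \emph{without feints}, meaning that almost surely only targets surrender. The attacker remains free to attack anyone as a deviation. Let $W$ be the supremum of $\E X$ over these equilibria. If benefits take only two values, one above $c$ and one below, maximizing $\E X$ over equilibria without fights or feints is the same as maximizing her ex ante payoff.

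\subsection{Red lines and pretexts}

Define
\begin{equation}\label{eq:V}
V:=\min_{1\le k\le n}\Big\{\E\min\{N,k\}+R_k^n(s)\Big\}.
\end{equation}
When $\kappa_2=\dots=\kappa_n=\kappa$, the expression in braces is $\E\min\{N,k\}+\kappa(n-k)s_k$. Call a prior \emph{rich} if, for some labeling of the victims, $\Pr(T=\{1,\dots,j\})>0$ for every $j=1,\dots,n$. This holds for every prior with full support on $[0,1]^n$, and for every tiered prior under which all scopes are possible.

\begin{theorem}[The largest campaign]\label{thm:value}
Suppose Assumption~\ref{ass:deter} holds.
\begin{enumerate}[label=(\roman*)]
\item Under every prior, $\E X\le V$ in every equilibrium without feints.
\item Suppose the prior is exchangeable and $s_n>0$. There is an integer $Z$ and an equilibrium in which $A$ takes her $\min\{N,Z\}$ most valuable targets without a fight, with
\[
V-\ms<\E X\le V .
\]
If the prior is also rich and $V\le\E\min\{N,n-\ms\}$, a public lottery between two adjacent values of $Z$ gives $\E X=V$.
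\item Under every rich prior, $W\ge (K_n/n)\,\E N-\ms$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limited}. Formula \eqref{eq:V} locates a bottleneck. The first $k$ conquests are limited by what the attacker wants, and the rest by what the bystanders will tolerate. Part (ii) says that the tightest such limit can be reached. Under an exchangeable prior, $V=\E N$ exactly when a \DC\ equilibrium exists. So, for rich exchangeable priors, $W=V$ except possibly when $\E N-\ms<V<\E N$.

The integer $Z$ is a red line: an attack beyond it is resisted. The red line also makes the earlier attacks succeed, because it caps the number of future victims and so keeps each bystander's risk below her threshold. It plays the role of CHL's fallback alliance, but needs no commitment. A victim attacked beyond the line finds allies because specific bystanders expect to fall next if she surrenders.

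Part (iii) shows that asymmetry does not remove the danger. Think of the public signals as incidents that give the attacker a pretext against a randomly chosen victim. An attack with a pretext is tolerated, up to a quota of incidents, and an attack without one is resisted. The incidents supply the unpredictability that the prior may lack.

For ordered priors this bound is asymptotically exact. Divide the victims into consecutive blocks of size at most $r$. Theorem~\ref{thm:main}(i) and \eqref{eq:sandwich} bound the expected surrenders in the block beginning with victim $j$ by $K_rs_j$. Summing gives $W\le K_r(1+\E N/r)$. Taking $r$ near $\sqrt n$, we obtain
\[
W=\kappa\,\E N+o(n)\qquad\text{for rich ordered priors.}
\]

\subsection{Full information and the cost of attack}

\begin{corollary}[Known ambition and higher costs]\label{cor:known}
Suppose Assumption~\ref{ass:deter} holds, the prior is exchangeable, and $s_n>0$.
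\begin{enumerate}[label=(\roman*)]
\item If $N=n$ almost surely, then $K_n-\ms<W\le K_n$, but $\Pr(X=n)=0$ in every equilibrium.
\item Any increase in $c$ raises $W$ by less than $\ms$.
\end{enumerate}
\end{corollary}

Part (i) includes complete information, with a common known benefit above $c$. By Corollary~\ref{cor:total}, no prior yields more than $K_n$ expected surrenders. Concealing the attacker's ambition therefore adds fewer than $\ms$ conquests to what she can achieve when it is known to be unlimited. With two victims that margin is the entire outcome, which is why CHL find no division under full information. With $100$ victims and thresholds $.6$, an attacker known to want everyone can take $60$ of them in random order. After her first attack each bystander's risk is $59/99$, just below the threshold.

Part (ii) qualifies CHL's finding that a higher cost can cause an upward jump in attacks. With symmetric victims, the jump in the largest campaign is smaller than one quorum, while the campaign itself can be of order $n$.

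\subsection{Large populations with unequal exposure}

Suppose the victims belong to finitely many observable classes. Class $g$ has $n_g$ members, and $n_g/n\to w_g>0$. The attacker has an ambition $\theta\in\{1,\dots,J\}$, each value having positive probability. Given $\theta$, benefits are independent, and identically distributed within each class. A member of class $g$ is a target with probability $\pi_g(\theta)\in(0,1)$, nondecreasing in $\theta$. These distributions and $c$ do not vary with $n$. Classes may differ arbitrarily in their exposure, and an attack on one class is informative about the others.

\begin{theorem}[The limiting share conquered]\label{thm:large}
Under Assumption~\ref{ass:deter}, $W/n\to\sum_g w_gv_g$ as $n\to\infty$, where
\[
v_g:=\inf_{y\in[0,1]}\Big\{\E\min\{\pi_g(\theta),y\}+\kappa\,(1-y)\Pr\big(\pi_g(\theta)>y\big)\Big\}.
\]
\end{theorem}

The upper bound considers only coalitions within a class. The content of the theorem is that the attacker reaches all the class bounds at once. She advances through the classes in step, taking first what a modest attacker would want in each. Her attacks on one class then never alarm another class too early. In the largest campaign, each class thus fares as if it faced her alone, although it can ally with the others and learn from their fate. If ambition is known, the share of class $g$ conquered is $\min\{\pi_g,\kappa\}$.

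\section{Conclusion}\label{sec:conclusion}

A group that coordinates perfectly can still lose a large share of its members without a fight. The staircase inequalities describe exactly which campaigns are possible, and red lines attain the largest ones for symmetric victims. For the size of a campaign, knowing the aggressor's ambition protects the group much less than the two-victim model suggests. Bystanders act when they know that they in particular are in danger, and an attacker can withhold that knowledge even after her aims have become plain.

The results have limits. They identify what can happen in equilibrium and do not select among equilibria. For priors outside the classes solved here, Theorem~\ref{thm:value} gives only bounds. We have not determined the largest campaign under a given prior when feints are allowed or when a quorum fails to deter, although Theorem~\ref{thm:main} covers both cases. Private information or private randomization among victims would require a replacement for Lemma~\ref{lem:block}.

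\appendix

\section{Proofs for the Baseline Analysis}\label{app:base}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By Definition~\ref{def:eq}(a) and (c), bystander $i$ expects the loss $\lambda_i\ell$ after any failed appeal. Suppose a coalition of size $m$ blocks. Its last invitee strictly prefers to accept once the others have accepted, and by backward induction all accept. The attacked victim can thus secure the loss $\kappa_m\ell<\ell$. By Definition~\ref{def:eq}(b), each appeal either surely succeeds or surely fails, so she chooses one that succeeds.

Suppose no coalition blocks. Let an invitee to a coalition of size $m$ accept exactly when $\lambda_i\ell>p_m\ell+d$. This is optimal, since her answer matters only if all the others accept. Every appeal of size at least $\ms$ then fails, and a fight in a smaller coalition is worse than surrender.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
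In this proof let $E_k:=\{X_B\ge k\}$ and $x_k:=\Pr(E_k)$. On $E_k$, let $h_k$ be the public history at the $k$-th surrender in $B$. Arrange the surviving members of $B$ in positions $k+1,\dots,r$ in decreasing order of risk at $h_k$, and let $q_k(j)$ be the risk in position $j$. Put
\[
u_k(j):=\E[\mathbf 1_{E_k}\,q_k(j)],\qquad U_k(j):=\sum_{i=j}^{r}u_k(i),\qquad U_k(r+1):=0 .
\]
We claim that
\begin{align}
u_k(j)&\le\kappa_{j-k+1}x_k &&(k<j\le r),\label{eq:A1}\\
U_k(k+1)&=\textstyle\sum_{j=k+1}^{r}x_j, &&\label{eq:A2}\\
U_{k+1}(j)&\le U_k(j) &&(k+2\le j\le r+1).\label{eq:A3}
\end{align}
Inequality \eqref{eq:A1} follows from \eqref{eq:cap}, because the $t$-th largest risk in $B$ is at most the $t$-th largest overall. Both sides of \eqref{eq:A2} equal $\E(X_B-k)^+$.

For \eqref{eq:A3}, let $G$ be the set of victims in positions $j,\dots,r$ at $h_k$. Then $U_k(j)$ is the expected number of members of $G$ who surrender after $h_k$, counting zero outside $E_k$. This number is zero outside $E_{k+1}$. Conditional on $h_{k+1}$, its expectation is a sum over $G$ of the risks at $h_{k+1}$, with the value one assigned to the victim who has just surrendered. Since no risk exceeds one and $|G|\le r-k-1$, this sum is at least the sum of the $|G|$ smallest risks among the survivors in $B$. The latter is $\sum_{i\ge j}q_{k+1}(i)$. Taking expectations gives \eqref{eq:A3}.

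Now fix a staircase $\tau$ from $k$ to $r$, and set $\tau(k):=k$. For $j=k+1,\dots,r$, repeated use of \eqref{eq:A3}, followed by \eqref{eq:A1}, gives
\[
U_{\tau(j-1)}(j)\le U_{\tau(j)}(j)\le\kappa_{j-\tau(j)+1}x_{\tau(j)}+U_{\tau(j)}(j+1).
\]
Summing over $j$ and using \eqref{eq:A2} yields \eqref{eq:stair}.
\end{proof}

For the converse, a \emph{ranking} is a bijection from victims to positions $1,\dots,n$ that maps each tier onto itself. We use Rado's theorem \citep[see][]{MOA2011}: if $u$ and $w$ are nonincreasing vectors with equal sums, and each initial partial sum of $u$ is at most that of $w$, then $u$ is a convex combination of permutations of $w$.

\begin{lemma}[Provisional rankings]\label{lem:rank}
Let $y_1\ge\dots\ge y_n\ge0$ be $r$-sustainable for every $r\in\{n_1,\dots,n_L\}$. There are random rankings $\sigma_1,\dots,\sigma_n$ such that:
\begin{enumerate}[label=(\alph*),noitemsep]
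\item $\sigma_n$ is uniformly distributed;
\item $\sigma_k$ and $\sigma_n$ place the same victim in each position $1,\dots,k$;
\item $\E[y_{\sigma_n(i)}\mid\sigma_1,\dots,\sigma_k]\le\kappa_{\sigma_k(i)-k+1}\,y_k$ whenever $\sigma_k(i)>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: allocating risk.} We define vectors $u_n,u_{n-1},\dots,u_1$, with $u_k(j):=y_j$ for $j\le k$. The remaining coordinates are defined tier by tier. Fix a tier $(a,r]$ and $k<r$, and put $a_k:=\max\{a,k\}$. Starting from $e_k(a_k):=0$, define for $j=a_k+1,\dots,r$
\[
u_k(j):=\min\{\kappa_{j-k+1}y_k,\ u_{k+1}(j)+e_k(j-1)\},\qquad
e_k(j):=e_k(j-1)+u_{k+1}(j)-u_k(j).
\]
Risk above a position's cap is passed to the next position, as in the queueing recursion of \citet{Lindley1952}. All $u_k(j)$ and $e_k(j)$ are nonnegative.

We show by backward induction on $k$ that $u_k$ is nonincreasing on the tier. Take $a_k<j<r$. If $u_k(j)$ equals its cap, then $u_k(j+1)\le u_k(j)$ because the caps are nonincreasing. Otherwise $e_k(j)=0$, and
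\[
u_k(j)\ge u_{k+1}(j)\ge u_{k+1}(j+1)\ge u_k(j+1).
\]
Finally, the coordinates $j\le k$ are nonincreasing and at least $y_k$, while the others are at most $y_k$.

\emph{Step 2: no risk is left over.} For $a\le j\le r$ and $k\le r$, let
\[
D_k(j):=\sum_{i=a+1}^{r}y_i-\sum_{i=a+1}^{j}u_k(i).
\]
Then $D_k(a_k)=\sum_{i=a_k+1}^{r}y_i$, where $a_r=r$. For $k<r$ and $j\ge a_k$ we have $e_k(j)=D_k(j)-D_{k+1}(j)$. The definition of $u_k$ therefore becomes
\[
D_k(j)=\max\{D_k(j-1)-\kappa_{j-k+1}y_k,\ D_{k+1}(j)\}\qquad(j>a_k).
\]
Start at $(k,r)$ and repeatedly follow a maximizing term. Each step either lowers $j$ by one or raises $k$ by one. Stop at the first pair $(k',j')$ with $j'=a_{k'}$. Let $\tau(j)$ be the first coordinate when the path moves from $j$ to $j-1$. Then $\tau$ is nonincreasing and $\tau(j)\le k'\le j'$, so $\tau$ is a staircase from $j'$ to $r$. By $r$-sustainability,
\[
D_k(r)=\sum_{j=j'+1}^{r}y_j-\sum_{j=j'+1}^{r}\kappa_{j-\tau(j)+1}y_{\tau(j)}\le0 .
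\]
Also $D_k(r)\ge D_{k+1}(r)\ge\dots\ge D_r(r)=0$. Hence $D_k(r)=0$ for all $k$, and $e_k(r)=0$.

\emph{Step 3: revising the ranking.} On $(a_k,r]$, both $u_k$ and $u_{k+1}$ are nonincreasing. The partial sums of $u_{k+1}$ exceed those of $u_k$ by $e_k(j)\ge0$, and the totals agree. Apply Rado's theorem in every tier. We obtain a random permutation $\alpha_k$ of the positions that fixes $1,\dots,k$, preserves the tiers, and satisfies
\[
\E\,u_{k+1}(\alpha_k(j))=u_k(j)\qquad\text{for every }j .
\]
Let $\sigma_1$ be uniform, let $\sigma_1,\alpha_1,\dots,\alpha_{n-1}$ be independent, and put $\sigma_{k+1}:=\alpha_k\circ\sigma_k$. Properties (a) and (b) are immediate. For each victim $i$, the process $u_k(\sigma_k(i))$ is a martingale with terminal value $y_{\sigma_n(i)}$. The expectation in (c) thus equals $u_k(\sigma_k(i))$, which obeys its cap.
\end{proof}

\paragraph{From plans to equilibria.} A \emph{plan} specifies $A$'s behavior along plays in which every attacked victim surrenders. Our plans use the public signals only to draw from finite distributions. A move by $A$, including any statement, is \emph{expected} if all her earlier moves were expected and it has positive probability under the plan, given the public history. The plan is \emph{safe} if \eqref{eq:cap} holds after every expected attack.

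We extend a safe plan to a strategy profile as follows. While $A$'s moves are expected, beliefs follow Bayes' rule and attacked victims surrender. Lemma~\ref{lem:block} supports this, since no fight is anticipated and $\lambda_i$ equals $i$'s risk. After the first unexpected move, play switches to a continuation equilibrium that we specify in each case. A type who has left the plan plays a best response, as does the null set of types for whom the plan prescribes an unexpected move. The profile is an equilibrium if no other type gains by leaving the plan.

One continuation is always available. Fix a type $b^\circ$ in the support, and keep the belief at $b^\circ$ whatever happens. Solve the game between $b^\circ$ and the victims by backward induction on the set of remaining victims, ignoring signals, statements, and waits. Invitees answer as in the proof of Lemma~\ref{lem:block}, and the attacked victim and $b^\circ$ make pure optimal choices. Other types play best responses.

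\begin{lemma}[The ranking plan]\label{lem:plan}
Let the prior be tiered. Let $Z$ be either a constant, or a lottery between $z$ and $z+1$ that is publicly resolved after the $z$-th surrender. Put $Y:=\min\{N,Z\}$ and $y_k:=\Pr(Y\ge k)$. If $y$ is $r$-sustainable for every $r\in\{n_1,\dots,n_L\}$, there is a safe plan in which $A$ attacks her $Y$ most valuable targets in decreasing order of benefit and then stops.
\end{lemma}

\begin{proof}
Let $A$ rank the victims by decreasing benefit, breaking ties first by tier and then uniformly at random. By invariance of the prior, this ranking is uniform and independent of $N$. Call it $\sigma_n$. She draws $\sigma_1,\dots,\sigma_{n-1}$ from their conditional distribution given $\sigma_n$ in Lemma~\ref{lem:rank}. For $k=1,\dots,Y$, she attacks the victim in position $k$ and announces $\sigma_k$.

The sequence of rankings is independent of $Y$. By Lemma~\ref{lem:rank}(b), the history at the $k$-th attack reveals exactly $\sigma_1,\dots,\sigma_k$ and the event $Y\ge k$. Bystander $i$'s risk is therefore
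\[
\Pr\big(\sigma_n(i)\le Y\mid\sigma_1,\dots,\sigma_k,\ Y\ge k\big)
=\frac{\E[y_{\sigma_n(i)}\mid\sigma_1,\dots,\sigma_k]}{y_k}\le\kappa_{\sigma_k(i)-k+1}.
\]
Only the bystanders in positions $k+1,\dots,k+t-1$ can have risk above $\kappa_{t+1}$, which gives \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $r$ be a cutoff and $B=\{1,\dots,r\}$. In a \DC\ equilibrium, $X_B=\min\{N,r\}$, so part (i) shows that $s$ is $r$-sustainable.

Conversely, use Lemma~\ref{lem:plan} with $Z=n$, and the backward-induction continuation after an unexpected move. No outcome gives type $b$ more than $\sum_i(b_i-c)^+$, and the plan gives her this amount. We thus have a \DC\ equilibrium.

In part (iii), necessity follows from part (i). For sufficiency, draw $N$ from the given distribution, set $b_i=1$ on a uniformly random set of size $N$ and $b_i=0$ elsewhere, and apply part (ii).
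\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
Every $j$ is a cutoff. The staircases from $j-1$ to $j$ give $s_j\le\kappa_{j-k+1}s_k$ for all $k<j$. Conversely, these inequalities imply \eqref{eq:stair} term by term. Iterating $s_{k+\ms-1}\le\kappa_{\ms}s_k$ gives $s_j\le\kappa_{\ms}^{\lfloor(j-1)/(\ms-1)\rfloor}$, and $\E N=\sum_js_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Let $M_k:=\sum_{j>k}x_j$. Theorem~\ref{thm:main}(i) and \eqref{eq:sandwich} give $M_k\le(K_{n-k+1}-1)x_k$ for $k\ge1$. Hence $\E X=M_0=x_1+M_1\le K_n$. Since $x_k=M_{k-1}-M_k$, we also have $M_k\le M_{k-1}(K_{n-k+1}-1)/K_{n-k+1}$. Multiplying these inequalities gives
\[
x_n=M_{n-1}\le\prod_{r=2}^{n}\gamma_r,\qquad
\gamma_r:=\frac{K_r-1}{K_{r-1}}=\frac{\kappa_2+\dots+\kappa_r}{\kappa_1+\dots+\kappa_{r-1}}\le1 .
\]

Suppose $\kappa_{m+1}/\kappa_m$ is nondecreasing. Then so is $\gamma_r$, which is the average of these ratios over $m<r$ with weights proportional to $\kappa_m$. Define $x_1:=1$ and $x_{k+1}:=\gamma_{n-k+1}x_k$. Backward induction gives $M_k=(K_{n-k+1}-1)x_k$, so both bounds hold with equality. Put $u_k(j):=\kappa_{j-k+1}x_k$, with tail sums $U_k(j)=M_k-(K_{j-k}-1)x_k$. Conditions \eqref{eq:A1} and \eqref{eq:A2} hold. For $k+2\le j\le n+1$,
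\[
U_k(j)-U_{k+1}(j)=K_{j-k-1}\,x_k\,(\gamma_{n-k+1}-\gamma_{j-k})\ge0,
\]
which is \eqref{eq:A3}. The last step in the proof of Theorem~\ref{thm:main}(i) shows that $x$ is $n$-sustainable. Theorem~\ref{thm:main}(ii) then implements it.

For general thresholds, $\gamma_r=1-(1-\kappa_r)/K_{r-1}=1-(1/\kappa-1+o(1))/r$. The upper bound is therefore $n^{1-1/\kappa+o(1)}$. For the lower bound, take the sequence just constructed for the thresholds $(1,\kappa,\kappa,\dots)$. It remains sustainable under the weakly larger actual thresholds, and its last term is also $n^{1-1/\kappa+o(1)}$.
\end{proof}

\section{Proofs for the Richer Forms}\label{app:limited}

Assumption~\ref{ass:deter} is in force throughout this appendix. We first show that resistance can be made credible. The alternation between safe and unsafe population sizes is that of the folklore puzzle of the lions and the lamb; see also \citet{AES2008}.

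\begin{lemma}[Credible resistance]\label{lem:resist}
Fix a type $b^\circ$ with target set $T^\circ$, and keep the victims' belief at $b^\circ$. There is a continuation equilibrium in which an attack is resisted by a coalition of size $\ms$ if the number of bystanders in $T^\circ$ is congruent to $\ms-1$ modulo $\ms$, and is met with surrender otherwise.
\end{lemma}

\begin{proof}
For a set $S$ of remaining victims, let $t(S)\in\{0,\dots,\ms-1\}$ be the residue of $|T^\circ\cap S|$ modulo $\ms$. Let $H(S)$ consist of the $t(S)$ members of $T^\circ\cap S$ whom $b^\circ$ values most, with ties broken by index. Type $b^\circ$ attacks the best member of $H(S)$, and stops if $H(S)$ is empty. Each such attack lowers $t$ by one, to at most $\ms-2$, and is met with surrender. So, after a surrender that leaves $S$, the members of $H(S)$ expect to lose $\ell$ and the others nothing.

Let invitees answer as in the proof of Lemma~\ref{lem:block}, and let $S$ be the set of bystanders after an attack. If $t(S)\le\ms-2$, no coalition blocks, and surrender is optimal. If $t(S)=\ms-1$, the attacked victim together with $H(S)$ is the only blocking coalition, and appealing to it is optimal.

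Now consider $b^\circ$ with $S$ remaining. Attacking a victim outside $T^\circ$ gains nothing and leaves $t$ unchanged. Each surrender by a member of $T^\circ$ lowers $t$ by one, and attacking a member when $t=0$ provokes a fight. A fight ends the game with a nonpositive payoff. She can therefore obtain at most $t(S)$ surrenders from $T^\circ$, and taking $H(S)$ is optimal. Other types play best responses.
\end{proof}

We use the lemma to build two continuations after an unexpected move.

\begin{enumerate}[label=(P\arabic*)]
\item If $s_n>0$, fix the belief on a type for whom everyone is a target. From then on, an attack is resisted whenever the number of remaining victims, including the attacked one, is a multiple of $\ms$.
\item If the prior is rich and at least $\ms$ victims remain, an unexpected attack can be resisted at once. As $j$ rises in the definition of richness, the number of bystanders in $\{1,\dots,j\}$ increases in steps of at most one until it includes them all. Some type $b^\circ$ in the support thus has exactly $\ms-1$ targets among the bystanders, and we move the belief to her. After an unexpected wait, every type is prescribed to stop, and any later attack is treated in the same way. Stopping is then optimal.
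\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
(i) Without feints, $X\le N$, so $x_j\le s_j$ for all $j$. Since $R_k^n$ is monotone, Theorem~\ref{thm:main}(i) gives, for every $k$,
\[
\E X\le\sum_{j\le k}x_j+R_k^n(x)\le\E\min\{N,k\}+R_k^n(s).
\]

(ii) Let $Z$ be a constant $z$, or a lottery between $z$ and $z+1$, such that $\E\min\{N,Z\}\le V$. We claim that the survival sequence $y$ of $\min\{N,Z\}$ is $n$-sustainable. For $k>z$, the left side of \eqref{eq:stair} is zero. For $k\le z$, the sequences $y$ and $s$ agree up to $k$, and $R_k^n$ depends only on those terms. Hence
\[
\sum_{j>k}y_j=\E\min\{N,Z\}-\E\min\{N,k\}\le R_k^n(s)=R_k^n(y).
\]
Lemma~\ref{lem:plan} now supplies a safe plan. Suppose we can choose a continuation under which no play has more than $Z$ surrenders. Since fights are unprofitable, type $b$ then obtains at most the sum of the $Z$ largest values of $(b_i-c)^+$. The plan attains this bound, so we have an equilibrium.

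For the first assertion, let $Z\le n$ be the largest nonnegative integer congruent to $n$ modulo $\ms$ with $\E\min\{N,Z\}\le V$. Such an integer exists because $V\ge\sum_{j<\ms}s_j$. Indeed, for any $k$ and staircase in \eqref{eq:V}, the term with index $j<\ms$ is either $s_j$ or $s_{\tau(j)}\ge s_j$. Use continuation (P1). If $Z<n$, a $(Z+1)$-th attack is never expected and occurs with a multiple of $\ms$ victims remaining, so it is resisted. Maximality of $Z$ gives $V<\E\min\{N,Z+\ms\}\le\E X+\ms$. If $Z=n$, then $\E X=\E N=V$.

For the second assertion, choose a lottery on adjacent integers in $\{0,\dots,n-\ms\}$, possibly degenerate, with $\E\min\{N,Z\}=V$. At least $\ms$ victims remain after any sequence of expected attacks, so (P2) applies. Only expected attacks are then met with surrender, and there are at most $Z$ of them.

(iii) Let $z:=\min\{\lfloor K_n\rfloor,n-\ms\}$, so that $z\ge K_n-\ms$. The sequence $y_j:=\mathbf 1\{j\le z\}$ is $n$-sustainable, because for $k<z$ we have $R_k^n(y)=K_n-K_k\ge z-k$. Take the rankings of Lemma~\ref{lem:rank} with a single tier.

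For $k=1,\dots,z$, let the signal before $A$'s $k$-th move draw $\sigma_k$ from its conditional distribution given the earlier rankings. This nominates the victim in position $k$. The plan is to attack the nominee if she is a target and to wait otherwise, always using the same statement, and to stop after $z$ nominations.

A bystander who was nominated earlier has risk zero. Any other bystander $i$ surrenders only if she is nominated later. Whatever the belief about $b$, Lemma~\ref{lem:rank}(c) bounds the probability of this event by $\kappa_{\sigma_k(i)-k+1}$. The plan is therefore safe. Use continuation (P2). In any play only nominees surrender, and the plan takes every profitable nominee, so it is optimal. Each victim is nominated with probability $z/n$, independently of $b$. Thus $\E X=(z/n)\E N\ge(K_n/n)\E N-\ms$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:known}]
(i) With $s\equiv1$, the expression in \eqref{eq:V} is $k+K_n-K_k$, so $V=K_n$, and Theorem~\ref{thm:value} gives the bounds on $W$. If a surrender left exactly $\ms-1$ victims, none of them would ever fight, and $A$ would take them all. Together with the attacked victim, they would therefore form a blocking coalition. By Lemma~\ref{lem:block}, that surrender does not occur.

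(ii) Each $s_k$ is nonincreasing in $c$, and $V$ is nondecreasing in $s$. For $c'>c$, Theorem~\ref{thm:value} gives $W(c')\le V(c')\le V(c)<W(c)+\ms$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $N_g$ and $X_g$ count the targets and surrenders in class $g$, and write $\pi_g$ for $\pi_g(\theta)$. Given $\theta$, the ratio $N_g/n_g$ converges in probability to $\pi_g$.

\emph{Upper bound.} Apply Theorem~\ref{thm:main}(i) to class $g$. With $X_g\le N_g$ and \eqref{eq:sandwich}, it gives
\[
\E X_g\le\E\min\{N_g,k\}+K_{n_g-k+1}\Pr(N_g\ge k).
\]
Fix $y<1$ and $\varepsilon\in(0,1-y)$, and take $k=\lceil(y+\varepsilon)n_g\rceil$. Since $K_r/r\to\kappa$, the upper limit of the right side divided by $n_g$ is at most
\[
\E\min\{\pi_g,y\}+\varepsilon+\kappa(1-y)\Pr(\pi_g>y).
\]
The case $y=1$ is the bound $\E X_g\le\E N_g$. Hence $\limsup W/n\le\sum_gw_gv_g$.

\emph{A plan for the lower bound.} Fix $\kappa'\in(0,\kappa)$ and a small $\delta>0$. Define $v_g'$ like $v_g$, with $\kappa'$ in place of $\kappa$. Since $0\le v_g'\le\E\pi_g$, there is $z_g\in[0,\pi_g(J)]$ with $\E\min\{\pi_g,z_g\}=v_g'$. For $0\le y<z_g$, the definition of $v_g'$ gives
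\begin{equation}\label{eq:mrl}
\E\big(\min\{\pi_g,z_g\}-y\big)^+=v_g'-\E\min\{\pi_g,y\}\le\kappa'(1-y)\Pr(\pi_g>y).
\end{equation}
Put $y_g^0:=0$ and $y_g^j:=\min\{\pi_g(j),z_g\}$, and define quotas $Q_g^j:=\lfloor(1-\delta)y_g^jn_g\rfloor$.

The plan has phases $j=1,\dots,J$. Phase $j$ contains $Q_g^j-Q_g^{j-1}$ turns for each class $g$, in a fixed order. At a class-$g$ turn, $A$ attacks her most valuable remaining target in that class, breaking ties uniformly, and waits if there is none. She always uses the same statement and stops after the last turn.

The prior is rich, and for large $n$ at least $\ms$ victims remain after all the turns, so we may use (P2). No play then has more than $Q_g^J$ surrenders in class $g$. The plan takes the best $\min\{N_g,Q_g^J\}$ targets in each class and is therefore optimal.

\emph{The plan is safe.} Consider an expected attack in phase $j$. Let $a_h\le Q_h^j$ be the number of attacks so far in class $h$, including the current one. By symmetry within classes, the identities of those attacked carry no information about $\theta$ or the numbers of targets. The history reveals that $N_h=a_h$ if $A$ has waited at a class-$h$ turn, and that $N_h\ge a_h$ otherwise.

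A bystander in class $g$ has risk zero in the first case. In the second, $a_g\ge Q_g^{j-1}$, and her risk is the conditional expectation of
\[
\frac{(\min\{N_g,Q_g^J\}-a_g)^+}{n_g-a_g}.
\]
This expression is nondecreasing in $N_g$ and nonincreasing in $a_g$.

Conditional on $\theta$, the $N_h$ are independent binomials with success probabilities nondecreasing in $\theta$. The joint probability function of $\theta$ and the $N_h$ is thus log-supermodular, so these variables are affiliated. For affiliated variables, the expectation of a nondecreasing function, conditional on each variable lying in an interval, is nondecreasing in all the endpoints \citep[Theorem 5]{MW1982}. The bystander's risk is consequently at most
\[
\frac{\E\big[(\min\{N_g,Q_g^J\}-Q_g^{j-1})^+\ \big|\ \theta\ge j,\ N_h\ge Q_h^j\text{ for all }h\big]}{n_g-Q_g^{j-1}} .
\]
This bound depends on the history only through $j$. Given $\theta\ge j$, the event that $N_h\ge Q_h^j$ for all $h$ has probability tending to one. Letting $n\to\infty$ and then $\delta\downarrow0$, the bound converges to
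\[
\frac{\E\big[(\min\{\pi_g,z_g\}-y)^+\mid\theta\ge j\big]}{1-y},\qquad y:=y_g^{j-1}<1 .
\]
If $y=z_g$, this limit is zero. Otherwise, either $j=1$ or $y=\pi_g(j-1)$. In both cases $\pi_g>y$ implies $\theta\ge j$, so \eqref{eq:mrl} bounds the limit by $\kappa'$.

There are finitely many pairs $(g,j)$. For all small $\delta$ and then all large $n$, every risk is therefore below $\kappa$, and hence below every threshold. The plan is safe, and
\[
\liminf W/n\ge\sum_gw_g\,\E\min\{\pi_g,(1-\delta)z_g\}\ge\sum_gw_gv_g'-\delta .
\]
Since $v_g'\ge v_g-(\kappa-\kappa')$, letting $\delta\downarrow0$ and $\kappa'\uparrow\kappa$ completes the proof.
\end{proof}

\end{document}
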